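\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\tr}{^\mathrm{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ee}{\mathbf{e}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Example*}{Example}

\title{Higher-Order Uncoupled Dynamics Can Lead to Nash Equilibrium in Every Finite Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Learning dynamics in a game are ``uncoupled'' if no player uses the utility functions of the others, and ``higher-order'' if players carry auxiliary states in addition to their strategies. Toonsi and Shamma showed that a regular completely mixed-strategy Nash equilibrium (NE) can be learned locally by higher-order uncoupled dynamics that are tuned to the game. We show that the tuning, the locality, and all hypotheses on the game can be dropped if one asks for convergence rather than stability. We construct smooth, deterministic, time-invariant, payoff-based dynamics in which a player with $k$ actions has $k+7$ auxiliary states and knows only $k$ and its own index. In every finite game, degenerate or not, and from every initial condition, the strategies and auxiliary states converge, and the limiting strategies form a NE. Every NE is stationary, and each player has no regret against arbitrary bounded payoff streams. If the auxiliary states need not converge, then universal convergence of the strategies is also achieved by nonlinear higher-order gradient play, and by players who observe only a scalar payoff. Finally, we show that such a rule cannot make all of its rest points stable, and that scalar payoffs are incompatible with convergence of the full state.
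\end{abstract}

\section{Introduction}

A basic question about learning in games is whether players who know nothing of each other's utilities can arrive at a Nash equilibrium (NE). Hart and Mas-Colell \cite{hart2003} called such dynamics ``uncoupled''. They proved that, when a player's state is just its strategy, uncoupled dynamics cannot make the unique NE hyperbolically stable throughout a certain family of three-player games. Reference \cite{shamma2005} overcame this example with ``higher-order'' dynamics, which have auxiliary states.

Toonsi and Shamma \cite{toonsi2023} turned this into a general theorem: for every polymatrix game with an isolated completely mixed-strategy NE, some higher-order gradient play makes that NE locally exponentially stable. In \cite{toonsi2025} they extended the theorem to regular completely mixed-strategy NE of general finite games and to other base dynamics. In both papers the dynamics are designed for the game, and convergence is local. Both also prove that local stability is not universal, in that dynamics which stabilize the NE of one game fail to do so in another. Global convergence of higher-order replicator dynamics is known in classes of contractive games \cite{abdelraouf2026a}, and further limits on local stabilization appear in \cite{abdelraouf2026b}.

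Global results for broad classes of games use other models. Randomized search in discrete time leads to approximate NE \cite{foster2006,hart2006}, and reference \cite{germano2007} obtains almost sure convergence to NE in generic games from realized payoffs alone. Continuous deterministic dynamics that converge from every initial condition are studied in \cite{biggar2026,wang2026}, but these are coupled, since the rule is built from the entire payoff table. On the negative side, references \cite{milionis2023,soleymani2026} give topological obstructions to the equilibrium set being a stable global attractor.

In this paper, we ask whether \emph{one} uncoupled, finite-dimensional differential equation can lead to NE in \emph{every} finite game from \emph{every} initial condition. Theorem~\ref{thm:main} shows that it can. Compared with \cite{toonsi2023,toonsi2025}, the dynamics are chosen before the game, convergence is global, and the equilibria may be non-isolated or on the boundary. The number of auxiliary states of a player does not depend on its opponents. The dynamics also meet two criteria for natural learning that were proposed in \cite{toonsi2023}: they learn a best response to a constant payoff vector, and they have no asymptotic regret. The price is that they are nonlinear and slow, and that we obtain convergence rather than exponential stability.

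The construction has three parts. First, utilities are polynomial along lines, so the players can evaluate them at any profile by extrapolating from arbitrarily small moves. Second, they use these evaluations to pass messages and to compute a canonical NE, even when influence between players runs in one direction only. Third, each player has a clock that is started by regret and that comes to rest in the limit, and these clocks eventually agree without being compared.

Several ingredients are borrowed. Communication through play is used in \cite{hart2006,hart2010} and discussed for exact payoff observations in \cite{daskalakis2015}. Flooding a network to compute a maximum is standard \cite{lynch1996}, and recovery from arbitrary initial states is the theme of \cite{jaggard2014}. Simulating a discrete program by alternating relaxations goes back to \cite{branicky1995}, and a clock with registers appears in the coupled construction of \cite{wang2026}. A state that integrates the error is the basic device of universal adaptive control \cite{martensson1985}. The regret estimate for projected gradients is that of \cite{zinkevich2003}.

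Section 2 sets up the model. Section 3 states the main theorem and constructs the dynamics. Section 4 treats scalar payoffs and higher-order gradient play. Section 5 proves two limitations, Section 6 revisits the examples of \cite{toonsi2023}, and Section 7 lists what remains open. The appendices contain background and complete the proof of the main theorem.

\section{Games and Payoff-Based Learning}

\subsection{Finite Games}

A game $\Gamma$ has a finite nonempty set $\I$ of players, indexed by distinct positive integers that need not be consecutive. Player $i$ has $k_i\ge1$ actions, and its strategy $x_i$ lies in the probability simplex $\Delta(k_i)$, with vertices $\ee_1,\dots,\ee_{k_i}$. Its utility $u_i$ is a multilinear function on $\X=\prod_{i\in\I}\Delta(k_i)$. The payoff vector $P_i(x_{-i})$ has entries $u_i(\ee_a,x_{-i})$, so that $u_i(x)=x_i\tr P_i(x_{-i})$. We use the Euclidean norm on $\R^{k_i}$ and the maximum of these norms on $\X$. Projection onto a simplex is denoted by $\Pi_\Delta$.

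The instantaneous regret of a strategy $x_i$ against a payoff vector $p_i$ is
$$r(x_i,p_i)=\max_a p_{ia}-x_i\tr p_i,$$
and $r_i(x)=r(x_i,P_i(x_{-i}))$. A profile $x$ is a NE if $r_i(x)=0$ for all $i$. A game has \emph{size at most $m$} if $i\le m$, $k_i\le m$, and $|u_i|\le m$ for all $i\in\I$.

\subsection{Higher-Order Learning}

Player $i$ has auxiliary states $z_i\in\R^{\ell_i}$ and responds to a payoff stream $p_i(t)$ according to
\begin{equation}\label{eq:general}
\dot x_i=f_i(x_i,z_i,p_i),\qquad \dot z_i=g_i(x_i,z_i,p_i),
\end{equation}
where $f_i$ and $g_i$ are locally Lipschitz and keep $x_i$ in the simplex. A \emph{learning rule} assigns such a system to every pair $(i,k_i)$, once and for all. It therefore uses neither the utilities, nor the number of players, nor the action sets of the others. In a game, the loop is closed by $p_i=P_i(x_{-i})$.

Higher-order gradient play, in the general sense of \cite[Section 2.3]{toonsi2023}, is the special case
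\begin{equation}\label{eq:hogp}
\dot x_i=\Pi_\Delta[x_i+p_i+\phi_i(p_i,z_i)]-x_i,\qquad \dot z_i=g_i(p_i,z_i).
\end{equation}
There it is assumed that $\phi_i=0$ whenever $g_i=0$, so that the auxiliary states do not alter the equilibria. The form (\ref{eq:general}) lets the auxiliary states read the player's own strategy, and we will show directly that the equilibria are unaltered. We return to (\ref{eq:hogp}) in Section~\ref{sec:hogp}.

\section{Uncoupled Dynamics that Lead to NE in Every Game}

\subsection{Universal Convergence}

For every pair $(i,k_i)$, fix an arbitrary ``preferred'' strategy $x_i^\circ\in\Delta(k_i)$.

\begin{Theorem}\label{thm:main}
There is a learning rule with $C^\infty$ functions $f_i,g_i$ and $\ell_i=k_i+7$ auxiliary states, one of which is denoted by $\epsilon_i$, that has the following properties.
\begin{itemize}
\item[A.] In every finite game and from every initial condition, $(x(t),z(t))$ exists for all $t\ge0$ and converges, and $\lim_{t\to\infty}x(t)$ is a NE.
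\item[B.] We have $f_i=0$ and $g_i=0$ if and only if $r(x_i,p_i)=0$ and $\epsilon_i=0$. Hence the strategy profiles of the rest points in a game are exactly its NE.
\item[C.] For every bounded continuous payoff stream and every initial condition,
$$\limsup_{T\to\infty}\ \max_{\xi\in\Delta(k_i)}\frac1T\int_0^T(\xi-x_i(t))\tr p_i(t)\,dt\le0.$$
\item[D.] If $\epsilon_i(0)>0$ for all $i$, then $\lim_{t\to\infty}x(t)$ depends only on the game. It equals $x^\circ$ whenever $x^\circ$ is a NE.
\end{itemize}
\end{Theorem}

By part D, any prescribed NE of any given game can be reached from every strategy profile, by a rule that still leads to NE in all other games. The rest of this section constructs the rule. The proof is completed in Appendix~\ref{app:proof}.

\subsection{Selecting an Equilibrium}

Say that $j$ \emph{influences} $i$ if $u_i$ takes different values at two pure profiles that differ only in the action of $j$. Let $A(i)$ consist of $i$ and all players from which a chain of influence leads to $i$, and put $n_i=|A(i)|$. Then $u_i$ and $r_i$ depend only on the strategies of players in $A(i)$, and $j\in A(i)$ implies $A(j)\subset A(i)$.

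Define functions from $\Delta(k_i)$ to $[0,1]$ by
$$\varphi_{i1}(x_i)=\tfrac12\sum_a|x_{ia}-x_{ia}^\circ|,\qquad \varphi_{ib}(x_i)=x_{ib}\quad(2\le b\le k_i).$$
Their values determine $x_i$. Order the pairs $(i,b)$ by the lexicographic order of the triples $(n_i,i,b)$, and denote both orders by $\prec$. Start with the set of NE, which is nonempty and compact. Going through the pairs in order, keep only the minimizers of $\varphi_{ib}(x_i)$, and call the minimum $y^\star_{ib}$. A single NE $x^\star=x^\star(\Gamma)$ remains. If $x^\circ$ is a NE, then it survives every step, and so $x^\star=x^\circ$.

Player $i$ can learn nothing about players outside $A(i)$. The next lemma shows that it does not need to. Let $D_{ib}(x)$ be the largest of the numbers
\begin{equation}\label{eq:D}
r_j(x)\quad\big(j\in A(i)\big),\qquad |\varphi_{jc}(x_j)-y^\star_{jc}|\quad\big(j\in A(i),\ (j,c)\prec(i,b)\big).
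\end{equation}

\begin{Lemma}\label{lem:local}
We have $y^\star_{ib}=\min\{\varphi_{ib}(x_i): x\in\X,\ D_{ib}(x)=0\}$.
\end{Lemma}

\begin{proof}
The profile $x^\star$ is feasible and has value $y^\star_{ib}$. Conversely, let $D_{ib}(x)=0$. Put
$$S=\{j:n_j\le n_i\},\qquad K=\{j:A(j)=A(i)\}\subset A(i)\subset S.$$
Define $x'_j=x_j$ on $K$ and $x'_j=x^\star_j$ on $S\setminus K$. Complete $x'$ by a NE of the game that these strategies induce on the players outside $S$.

If $j\in A(i)\setminus K$, then $n_j<n_i$. All pairs $(j,c)$ then precede $(i,b)$, and so $x_j=x_j^\star$. Thus $x'=x$ on $A(i)$, and $r_j(x')=0$ for $j\in K$.

If $j\in S\setminus K$, then $A(j)\subset S$. Moreover $A(j)$ misses $K$, since otherwise $A(i)\subset A(j)$, and $n_j\le n_i$ would give $j\in K$. Thus $x'=x^\star$ on $A(j)$, and $r_j(x')=0$.

Hence $x'$ is a NE. Every pair $(j,c)\prec(i,b)$ has $j\in S$, and so $\varphi_{jc}(x_j')=y^\star_{jc}$. Therefore $x'$ survives all steps before $(i,b)$, which gives $\varphi_{ib}(x_i)=\varphi_{ib}(x'_i)\ge y^\star_{ib}$.
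\end{proof}

\subsection{Decentralized Computation through Small Moves}

Give player $i$ the $k_i+4$ real registers $q,h,v,d,y_1,\dots,y_{k_i}$. A \emph{program} is a finite list of steps, each carried out by all players at once. There are two kinds of steps.
\begin{itemize}
\item In an \emph{assignment}, each player replaces one of its registers by a continuous function $F$ of its registers and its current utility $u_i(x)$. A player with no instruction assigns $q$ to itself.
\item In a \emph{move} of size $\lambda\in(0,1]$, each player replaces $x_i$ by $x_i+\lambda(U-x_i)$, where $U\in\Delta(k_i)$ is a continuous function of its registers.
\end{itemize}
The functions $F$ and $U$ may depend on $(i,k_i)$, but not on the game. For each $m\ge1$, we define a program for players with $i,k_i\le m$. Such a player reads $\ee_a$ as $\ee_{k_i}$ when $a>k_i$.

All moves except the last have size $\lambda=1/(2mN_m)$, where $N_m$ is the number of moves, which will not depend on $\lambda$. Whatever their targets, these moves displace the strategies by at most $1/m$ in total. We first describe two subroutines, for a game of size at most $m$.

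\paragraph{Comparing two profiles.} Suppose that each player knows its own part of a profile $\xi$. After $l$ moves from $x$ toward $\xi$, the profile is $\xi+(1-\lambda)^l(x-\xi)$. The function $\sigma\mapsto u_i(\xi+\sigma(x-\xi))$ is a polynomial of degree at most $m$. By Lagrange interpolation, its value $u_i(\xi)$ at $\sigma=0$ is a linear combination of the utilities observed for $l=0,\dots,m$. The coefficients depend only on $m$ and $\lambda$, and not on $x$.

The subroutine $\textsc{Compare}(\xi,\xi')$ sets $q=0$, adds these terms for $\xi$, and then subtracts the corresponding terms for $\xi'$. It leaves player $i$ with $q=u_i(\xi)-u_i(\xi')$.

\paragraph{Passing messages.} Suppose that the register $v$ of each player $j$ holds a number $v_j\in[0,1]$. For $j\le m$ and $c\in\{1,\dots,m\}^m$, let $\xi^\sigma$ be the profile in which $j$ plays $(1-\sigma)\ee_1+\sigma\ee_{c_j}$ and every other player $l$ plays $\ee_{c_l}$. (The parameter $\sigma$ is truncated to $[0,1]$.) A \emph{pass} performs, for each $j$ and $c$,
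$$\textsc{Compare}(\xi^1,\xi^0);\quad h\leftarrow q;\quad \textsc{Compare}(\xi^{v_j},\xi^0);\quad v\leftarrow\max\Big\{v,\frac{|q|}{\max\{|h|,1/m\}}\Big\}.$$
Only player $j$ needs to know $v_j$. The subroutine \textsc{Flood} consists of $m$ passes.

Consider the quotient computed by player $i$. It is zero if $j$ is absent or does not influence $i$. Otherwise $q=v_jh$ by linearity, so the quotient is at most $v_j$, with equality if $|h|\ge1/m$. Once $1/m$ is smaller than every nonzero difference between pure utilities, equality holds for some $c$. Each pass then carries values across every link of influence, and never across a missing link. So for large $m$,
\begin{equation}\label{eq:flood}
\textsc{Flood}\text{ replaces } v_i \text{ by }\max_{j\in A(i)}v_j.
\end{equation}

\paragraph{The program.} Define penalties by $M_{m^3+1}=m$ and $M_\ell=\exp(M_{\ell+1})$ for $1\le\ell\le m^3$. Fix a finite $M_1^{-2}$-net of $\Delta(k)$ for each $k\le m$. A loop over \emph{grid profiles} runs through all ways of assigning a net point of $\Delta(k)$ to each pair $(l,k)$ with $l,k\le m$, and player $l$ uses the point assigned to $(l,k_l)$. The resulting profiles form an $M_1^{-2}$-net of $\X$. Player $i$ proceeds as follows.
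\begin{enumerate}
\item Set $q=h=v=d=0$ and $y_1=\dots=y_{k_i}=1$.
\item For $j=1,\dots,m$: set $v=1$ if $i=j$ and $v=0$ otherwise; \textsc{Flood}; $d\leftarrow d+v$.
\item For $\ell=1,\dots,m^3$, let $(a,j,b)$ be the $\ell$th element of $\{1,\dots,m\}^3$ in lexicographic order. For each grid profile $\xi$:
\begin{enumerate}
\item Set $v=0$. For all $l,c\le m$, run $\textsc{Compare}((\ee_c,\xi_{-l}),\xi)$ and, if $i=l$, set $v\leftarrow\max\{v,M_\ell\, q\}$.
\item Replace $v$ by the largest of the following numbers, and then truncate it at $1$: $v$ itself; $M_\ell|\varphi_{ic}(\xi_i)-y_c|$ for each $c\le k_i$ with $(d,i,c)\prec(a,j,b)$; and $\varphi_{ib}(\xi_i)$, if $i=j$ and $b\le k_i$.
\item \textsc{Flood}.
\item If $(d,i)=(a,j)$ and $b\le k_i$, set $y_b\leftarrow\min\{y_b,v\}$.
\end{enumerate}
\item Make a move of size $1$ to $\Pi_\Delta\big[(1-\sum_{b\ge2}y_b,\ y_2,\dots,y_{k_i})\big]$.
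\end{enumerate}
The assignments in 3(b) and 3(d) are stated for integer $d$. They are made continuous by linear interpolation between consecutive integers.

\begin{Proposition}\label{prop:program}
For every game there is $m_0$ such that, for $m\ge m_0$ and any initial strategies and registers, the $m$th program ends with $\norm{x-x^\star}\le1/m$.
\end{Proposition}

\begin{proof}
Take $m$ so large that the game has size at most $m$ and (\ref{eq:flood}) holds. Step 2 leaves player $i$ with $d=n_i$. The register $y_b$ of player $j$ can then change only at the stage $\ell$ of the triple $(n_j,j,b)$. Call its final value $y_{jb}$. We prove by induction along $\prec$ that, for large $m$,
\begin{equation}\label{eq:error}
|y_{jb}-y^\star_{jb}|\le M_{\ell+1}^{-2}.
\end{equation}

Write $D=D_{jb}$, and let $\hat D$ be the same function with the computed values in place of the $y^\star$ in (\ref{eq:D}). Earlier pairs have earlier stages, so $|\hat D-D|\le M_\ell^{-2}$ by induction. Step 3(a) produces $v=M_\ell r_i(\xi)$. By (\ref{eq:flood}),
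$$y_{jb}=\min\Big\{1,\ \min_\xi\max\big\{\varphi_{jb}(\xi_j),\,M_\ell\hat D(\xi)\big\}\Big\},$$
where $\xi$ runs over the grid profiles. Let $L$ be a Lipschitz constant for $D$ and $\varphi_{jb}$. A grid profile within $M_\ell^{-2}$ of $x^\star$ shows that
$$y_{jb}\le y^\star_{jb}+(L+1)/M_\ell.$$

If $y_{jb}=1$, then $y_{jb}\ge y^\star_{jb}$. Otherwise, a minimizing $\xi$ has $\hat D(\xi)\le1/M_\ell$, and so $D(\xi)\le2/M_\ell$. The function $D$ is continuous and semialgebraic. By Theorem~\ref{thm:loj}, it has a zero within distance $CM_\ell^{-1/N}$ of $\xi$, where $C$ and $N$ depend only on the game. Lemma~\ref{lem:local} gives
$$y_{jb}\ge\varphi_{jb}(\xi_j)\ge y^\star_{jb}-LCM_\ell^{-1/N}.$$

Since $M_\ell=\exp(M_{\ell+1})$ and $M_{\ell+1}\ge m$, these bounds imply (\ref{eq:error}) once $m$ exceeds a constant that depends only on the game. All errors are thus at most $m^{-2}$, and Step 4 ends with $\norm{x_i-x_i^\star}\le2k_i/m^2\le1/m$ for large $m$.
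\end{proof}

\subsection{Smooth Realization}

\paragraph{Relaxing the program.} The games of size at most $m$ form a finite union of compact sets. On these games, the registers after Step 1 are therefore bounded by some $B_m\ge1$ throughout the $m$th program. Measure the registers in units of $mB_m$, and truncate every function $F$ to $[-1/m,1/m]$. This does not change the outcome on these games.

Now add a buffer $w$, and write $\mu_i\in\R^{k_i+5}$ for the registers together with the buffer. For $\eta\in[0,1)$, make four changes.
\begin{itemize}
\item Mollify every $F$ and $U$ at radius $\eta$. Their values stay in $[-1/m,1/m]$ and $\Delta(k_i)$.
\item Replace each assignment $\zeta\leftarrow F$ by the two steps $w\leftarrow\eta w+(1-\eta)F$ and $\zeta\leftarrow\eta\zeta+(1-\eta)w$.
\item Give the last move size $1-\eta$.
\item Allow an error of at most $\eta$ in each reading of $u_i(x)$.
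\end{itemize}
The final profile is jointly continuous in $\eta$, the errors, the utilities, and the initial data. At $\eta=0$ it is the outcome of the original program. By compactness, there is $\eta_m\in(0,1/(2m)]$ for which the outcome changes by at most $1/m$, uniformly over games of size at most $m$, initial profiles, and initial $\mu_i$ with entries in $[-m,m]$. We call this version the \emph{relaxed program}.

Each of its steps replaces one variable $\zeta$ (a register, the buffer, or the strategy) by $\zeta+\lambda'(Z-\zeta)$. Here $0<\lambda'<1$, and $Z$ is a smooth function of quantities that the step does not change. This is exactly the effect of the equation
$$\frac{d\zeta}{ds}=\kappa(s)(Z-\zeta),$$
where $\kappa\ge0$ is a smooth bump function with integral $-\log(1-\lambda')$. Support the bumps of successive steps on successive disjoint closed \emph{step intervals} in $(m,m+\frac14)$, the same for all players, and read $u_i(x)$ as $x_i\tr p_i$. This defines a smooth vector field $V_m(s,x_i,\mu_i,p_i)$ for $(x_i,\mu_i)$. Set $V_m=0$ if $i>m$ or $k_i>m$.

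\paragraph{Gradient play between programs.} Let $\Pi_m$ be $\Pi_\Delta$ mollified at radius $m^{-2}$. Let $\omega_m(x_i,p_i)\in[0,1]$ be smooth, with $\omega_m=0$ where $r\le m^{-1/2}$ and $\omega_m=1$ where $r\ge2m^{-1/2}$. Fix a smooth $\chi:\R\to[0,1]$ that is supported in $[0.4,0.8]$ and equals $1$ on $[\frac12,\frac34]$. Define
$$Q_m=\omega_m\cdot\big(\Pi_m[x_i+p_i/m]-x_i\big),\qquad W_m=V_m+\chi(s-m)\,(Q_m,0).$$
Let $\gamma_m>0$ be the least distance between any two of the following: the step intervals, the \emph{gradient window} $[m+0.4,m+0.8]$, and the points $m$ and $m+1$.

\paragraph{The schedule.} Choose a decreasing sequence $\alpha_m>0$ such that
\begin{equation}\label{eq:alpha}
\alpha_m\le\min\{2^{-m},\ \eta_{m+1},\ \gamma_{m+1}/m\},
\end{equation}
and such that $\alpha_m\kappa\le1$ for all bumps of the $m$th program. Require also that, for all $i,k_i\le m$, the function $\alpha_mW_m(1/\epsilon,x_i,\mu_i,p_i)$ and its partial derivatives of order at most $m$ be bounded by $2^{-m}$ on the ball of radius $m$. This function, extended by zero to $\epsilon\le0$, is smooth because it vanishes unless $1/(m+1)<\epsilon<1/m$.

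Fix a smooth partition of unity $\chi_0+\chi_1+\chi_2=1$ on $[0,1]$, with $\chi_0=1$ on $[0,\frac12]$, $\chi_2=1$ on $[\frac34,1]$, and $\chi_1=1$ on some interval. Define the clock speed by $\nu=\alpha_1$ on $(-\infty,1]$ and
$$\nu(m+\sigma)=\alpha_m\chi_0(\sigma)+\beta_m\chi_1(\sigma)+\alpha_{m+1}\chi_2(\sigma),\qquad 0\le\sigma\le1.$$
Put $\tau(s)=\int_0^s d\sigma/\nu(\sigma)$. Here $\beta_m\in(0,\alpha_m]$ is chosen so small that the time needed to cross $J_m=[m+\frac12,m+\frac34]$ satisfies
\begin{equation}\label{eq:long}
T_m:=\tau(m+\tfrac34)-\tau(m+\tfrac12)\ge m^3/\alpha_{m+2}.
\end{equation}
Note that $0<\nu\le\frac12$ everywhere, and $\nu\le\alpha_m$ on $[m,\infty)$.

\paragraph{The dynamics.} Let $H(\sigma)=e^{-1/\sigma}$ for $\sigma>0$ and $H(\sigma)=0$ otherwise. Define
$$\psi(\sigma)=\sum_{m\ge1}\frac{2^{-m}H(\sigma-m^{-1/2})}{\tau(m+1)},\qquad \varrho_i=\sum_{a=1}^{k_i}\psi(p_{ia}-x_i\tr p_i).$$
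The function $\psi$ is smooth, nondecreasing, at most $1$, and positive exactly on $(0,\infty)$. Thus $\varrho_i$ is a smooth substitute for the regret $r=r(x_i,p_i)$, and
\begin{equation}\label{eq:psi}
\psi(r)\le\varrho_i\le k_i\psi(r),\qquad \psi(m^{-1/2})\le2^{-m}/\tau(m+1).
\end{equation}
The learning rule of Theorem~\ref{thm:main} has $z_i=(\mu_i,\epsilon_i,\theta_i)\in\R^{k_i+7}$ and
\begin{subequations}\label{eq:rule}
\begin{align}
(\dot x_i,\dot\mu_i)&=\sum_{m\ge1}\alpha_mW_m(1/\epsilon_i,x_i,\mu_i,p_i),\label{eq:rulea}\\
\dot\epsilon_i&=-\epsilon_i^2\,\nu(1/\epsilon_i)+H\big(\varrho_i^4-e^{\theta_i}\epsilon_i\big),\label{eq:ruleb}\\
\dot\theta_i&=\varrho_i,
\end{align}
\end{subequations}
where terms containing $1/\epsilon_i$ are zero for $\epsilon_i\le0$. The right-hand side is $C^\infty$. Indeed, the series converges locally uniformly with all derivatives, and every derivative of $\nu$ is $O(2^{-s})$ as $s\to\infty$.

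We call the last term of (\ref{eq:ruleb}) the \emph{kick}. It is nonzero exactly when $\epsilon_i<\varrho_i^4e^{-\theta_i}$. A player is \emph{awake} when $\epsilon_i>0$, and its \emph{clock} is then $s_i=1/\epsilon_i$. We have
\begin{equation}\label{eq:clock}
\dot s_i\le\nu(s_i)\le\tfrac12,\qquad\text{with }\dot s_i=\nu(s_i)\text{ when the kick is zero.}
\end{equation}

\begin{Lemma}\label{lem:bounded}
In a game, or under a continuous payoff stream, solutions of (\ref{eq:rule}) exist for all $t\ge0$. The strategy stays in the simplex, $\mu_i$ and $\epsilon_i$ stay bounded, and an awake player stays awake.
\end{Lemma}

\begin{proof}
The strategy always relaxes toward a point of the simplex. The buffer relaxes toward numbers in $[-1,1]$, and the registers relax toward the buffer. So no entry of $\mu_i$ exceeds $R_i=\max\{1,\norm{\mu_i(0)}_\infty\}$ in magnitude. Next, $0\le\dot\theta_i\le k_i$. We have $\dot\epsilon_i\ge0$ when $\epsilon_i\le0$, and $\dot\epsilon_i<0$ when $\epsilon_i>k_i^4e^{-\theta_i(0)}$. Finally, $\dot\epsilon_i\ge-\epsilon_i^2$ preserves positivity.
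\end{proof}

\subsection{Synchronization of the Clocks}

The kick is needed to wake a player who has regret, but it also sets clocks back. The next lemma shows that kicks eventually stop. The reason is that strategies move slowly when all $\epsilon_i$ are small, so regret cannot build up without first making $\theta_i$ large.

\begin{Lemma}\label{lem:clock}
Along any trajectory of (\ref{eq:rule}) in a game, $\tau(s_i(t))-t$ is eventually constant for every player who is ever awake.
\end{Lemma}

\begin{proof}
Shift time so that these players are all awake at $t=0$. The others never move. Below, $i$ ranges over the awake players, and $\underline s=\min_is_i$. The right-hand side of (\ref{eq:rulea}) is smooth, vanishes at $\epsilon_i=0$, and is evaluated on a bounded set. Hence $\norm{\dot x}=O(1/\underline s)$, and so
\begin{equation}\label{eq:slow}
|\dot\varrho_i|\le C/\underline s
\end{equation}
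for a constant $C$, which we take to be at least $\max_ik_i$.

First, we show that $\underline s\to\infty$. If $\theta_i\to\infty$, then $\varrho_i^4e^{-\theta_i}\to0$. If not, then $\varrho_i$ is integrable and Lipschitz, hence tends to zero, and the same limit holds. So for each $\delta>0$, the kick eventually vanishes whenever $\epsilon_i\ge\delta$. In that region $\dot\epsilon_i$ is then bounded above by a negative constant. Thus $\epsilon_i\to0$.

Second, we show that the slowest clocks are not kicked. By (\ref{eq:clock}), for large $t$ we have $\underline s(t)\le t$, and $\underline s\ge\underline s(t)/2$ on $[t-\underline s(t),t]$. On this interval, (\ref{eq:slow}) gives
$$\varrho_i(t')\ge\varrho_i(t)-2C(t-t')/\underline s(t).$$
Integrating over the final stretch of length $\varrho_i(t)\underline s(t)/(2C)\le\underline s(t)$ yields
$$\theta_i(t)-\theta_i(0)\ge\varrho_i(t)^2\,\underline s(t)/(4C).$$
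Therefore, for a constant $C'$ and all large $t$,
$$\varrho_i^4e^{-\theta_i}\le\frac{16C^2}{\underline s^2}\,(\theta_i-\theta_i(0))^2e^{-\theta_i}\le\frac{C'}{\underline s^2}.$$
A kick thus requires $s_i>\underline s^2/C'$. Since $\underline s\to\infty$, after some time no player with $s_i\le2\underline s$ is kicked.

From that time on, the locally Lipschitz function $\tau(\underline s)=\min_i\tau(s_i)$ has derivative $1$ almost everywhere, while each $\tau(s_i)$ has derivative at most $1$. So $\tau(s_i)-\tau(\underline s)$ is bounded, and hence so is $s_i-\underline s$, because $\tau'\ge2$. Eventually $s_i\le2\underline s$ for all $i$. Then all kicks vanish, and $\frac{d}{dt}\tau(s_i)=1$.
\end{proof}

\section{Universal Convergence under Further Restrictions}

If the auxiliary states need not converge, then the clock can simply run forever. This permits two other forms of the result.

\subsection{Scalar Payoffs}

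Omit gradient play, the kick, and $\theta_i$. Replace $\epsilon_i$ by a local time $t_i\in\R$ with an arbitrary initial value:
\begin{equation}\label{eq:scalar}
(\dot x_i,\dot\mu_i)=\sum_{m\ge1}\alpha_mV_m\big(\tau^{-1}(t_i),x_i,\mu_i,p_i\big),\qquad\dot t_i=1.
\end{equation}
These dynamics depend on $p_i$ only through the scalar $x_i\tr p_i$.

\begin{Proposition}\label{prop:scalar}
Under (\ref{eq:scalar}), $x(t)\to x^\star(\Gamma)$ in every finite game and from every initial condition. This remains true if each player reads $x_i\tr p_i$ with a continuous error of order $o(1/t)$.
\end{Proposition}

\begin{proof}
With $s_i=\tau^{-1}(t_i)$, the conclusion of Lemma~\ref{lem:clock} holds for all players, so the argument of Appendix~\ref{app:awake} applies. It remains to account for the errors. In round $m$ we have $t+O(1)\ge\tau(m)\ge1/\alpha_{m-1}\ge1/\eta_m$ by (\ref{eq:alpha}). So for large $m$, the errors are at most $\eta_m$. An error that varies during a step replaces $F$ by a weighted average of its values at perturbed readings. By the intermediate value theorem, this average is the value of $F$ at a single reading with error at most $\eta_m$, which the relaxed program allows.
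\end{proof}

\subsection{Higher-Order Gradient Play}\label{sec:hogp}

The rule (\ref{eq:rule}) satisfies $x_i+f_i\in\Delta(k_i)$. Its strategy equation is therefore gradient play with the payoff modification $\phi_i=f_i-p_i+(x_i\tr p_i)\mathbf 1$, which vanishes at completely mixed rest points. However, this modification reads $x_i$. We now show that the strict form (\ref{eq:hogp}) also contains a universal rule.

\begin{Theorem}\label{thm:hogp}
There is higher-order gradient play (\ref{eq:hogp}), with smooth $\phi_i$ and $g_i$ that depend only on $(i,k_i)$ and with $z_i\in\Delta(k_i)\times\R^{k_i+6}$, such that $x(t)\to x^\star(\Gamma)$ in every finite game and from every initial condition.
\end{Theorem}

\begin{proof}
Let $z_i=(\hat x_i,\mu_i,t_i)$ follow (\ref{eq:scalar}) with $\hat x_i$ in place of $x_i$. Then $\pi_i=\hat x_i+\dot{\hat x}_i$ is a smooth function of $z_i$ with values in $\Delta(k_i)$. By the derivative bounds in the schedule, it is Lipschitz in time along each trajectory.

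Cut the circle $\R/\mathbb Z$ into consecutive arcs of lengths $\pi_{i1},\dots,\pi_{ik_i}$, starting at $0$. Wrap around the circle a mollifier with center $e^{t_i}$ and radius $e^{-t_i}$, and let $\Omega_i(z_i)\in\Delta(k_i)$ list the masses of the arcs. Put $\phi_i=2\Omega_i-p_i$. Whenever $\Omega_i=\ee_a$, we have
$$\Pi_\Delta[x_i+p_i+\phi_i]=\Pi_\Delta[x_i+2\ee_a]=\ee_a,$$
regardless of $x_i$.

Near time $t$, one revolution of $e^{t_i}$ takes time $O(e^{-t})$. During it, the cut points move by $O(e^{-t})$, and the angular speed changes by a factor $1+O(e^{-t})$. So $\Omega_i=\ee_a$ for a fraction $\pi_{ia}+O(e^{-t})$ of the revolution. Summing over revolutions gives
$$I(t):=\int_t^\infty\big(\Pi_\Delta[x_i+2\Omega_i]-\pi_i\big)\,dt'=O(e^{-t}).$$
The function $E=x_i-\hat x_i+I$ satisfies $\dot E=-E+I$. Hence $x_i-\hat x_i=O(te^{-t})$ for every $i$, and the reading $\hat x_i\tr p_i$ equals $u_i(\hat x)+O(te^{-t})$. Proposition~\ref{prop:scalar} gives $\hat x\to x^\star$, and so $x\to x^\star$.
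\end{proof}

Here $g_i$ never vanishes, so the assumption of \cite{toonsi2023} on $\phi_i$ holds only vacuously. Unlike (\ref{eq:rule}), this rule has no rest points.

\section{Limits of Universal Learning}

\subsection{Two Obstructions}

Lyapunov stability of the rest points cannot be added to Theorem~\ref{thm:main}.

\begin{Proposition}
Suppose that a learning rule has property A, and that every NE is the strategy profile of a rest point. Then in every game with a disconnected set of NE, some rest point is not Lyapunov stable.
\end{Proposition}

\begin{proof}
Solutions depend continuously on the initial state over finite times. If the limit of a trajectory is Lyapunov stable, it follows that the limit depends continuously on the initial state there. If all rest points were stable, the limiting profile would be a continuous map from the connected state space onto the set of NE, which is impossible.
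\end{proof}

Nor can convergence of the auxiliary states be added to Proposition~\ref{prop:scalar}.

\begin{Proposition}
No learning rule that depends on $p_i$ only through $x_i\tr p_i$ has property A.
\end{Proposition}

\begin{proof}
Take a single player with two actions and zero utility. Under property A, a trajectory converges to a rest point $(\bar x,\bar z)$. Choose $a$ with $\bar x_a<1$, and change the payoff vector to $p=\ee_a-\bar x_a\mathbf 1$. Since $\bar x\tr p=0$, the state $(\bar x,\bar z)$ is still a rest point. But $r(\bar x,p)=1-\bar x_a>0$, so property A fails in the new game.
\end{proof}

\subsection{Discussion}

Theorem~\ref{thm:main} is consistent with the known impossibility results. Those of \cite{hart2003,toonsi2023,toonsi2025,abdelraouf2026b} concern local stability of a rest point, and those of \cite{milionis2023,soleymani2026} require a Lyapunov function or uniform attraction. The rest points of (\ref{eq:rule}) form continua, none of them is asymptotically stable, and the time to convergence depends on the game and on the initial condition. In this respect, the local exponential stability in \cite{toonsi2023,toonsi2025} is a stronger conclusion than ours for the one equilibrium to which those dynamics are tuned.

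\section{Examples}

\begin{Example*}[\textbf{Rescaled Anti-Coordination}]
Three players with two actions each want to mismatch the next player in a cycle, and the utility of player 1 is multiplied by $c>0$. The unique NE is uniform play. Reference \cite{toonsi2023} shows that any linear higher-order gradient play that stabilizes this NE for $c=1$ is unstable for some other $c$. Under (\ref{eq:rule}), and under the gradient play of Theorem~\ref{thm:hogp}, the strategies converge to this NE for every $c>0$ and every initial condition.
\end{Example*}

\begin{Example*}[\textbf{Coordination}]
Let $u_1=u_2=x_1\tr x_2$ with two actions each. Reference \cite{toonsi2023} shows that linear higher-order gradient play can stabilize the mixed NE only if it is internally unstable, and that it may then fail to learn a best response to a constant payoff vector. Take $x^\circ$ to be uniform play. Under (\ref{eq:rule}) with both players awake, the strategies converge to the mixed NE from every initial profile. Yet each player learns a best response to every constant payoff vector, by property A for one-player games.
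\end{Example*}

\section{Concluding Remarks}

A single smooth, uncoupled, no-regret learning rule leads to NE in every finite game from every initial condition. An impossibility theorem for higher-order learning must therefore rest on further requirements, such as stability, speed, or robustness.

The result concerns what is possible, and the rule is not a practical algorithm. It performs an exhaustive search, and the proof gives no useful rate. It needs exact or asymptotically exact expected payoffs, distinct player indices, and a schedule common to all players.

We have not settled three questions. The first is whether the indices can be removed. The second is whether the strict form (\ref{eq:hogp}) admits a universal rule whose auxiliary states converge and whose modification $\phi_i$ vanishes in the limit. The third is whether a universal rule can have the asymptotic best response property of \cite{toonsi2025} for all convergent payoff streams. We obtain that property for constant streams and, through part C, in time average.

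\appendix

\section{Background on Semialgebraic Functions}

A set is semialgebraic if it is a finite Boolean combination of sets defined by polynomial inequalities, and a function is semialgebraic if its graph is. Maxima, sums, and absolute values of semialgebraic functions are semialgebraic, as is the distance to a nonempty semialgebraic set. We use the {\L}ojasiewicz inequality.

\begin{Theorem}[\cite{bochnak1998}, Corollary 2.6.7]\label{thm:loj}
Let $D$ and $G$ be continuous semialgebraic functions on a compact semialgebraic set, with $D^{-1}(0)\subset G^{-1}(0)$. Then $|G|^N\le C|D|$ for some positive integer $N$ and some constant $C$.
\end{Theorem}

In Proposition~\ref{prop:program}, the set is $\X$, and $G$ is the distance to $D^{-1}(0)$.

\section{Proof of Theorem~\ref{thm:main}}\label{app:proof}

\subsection{Strategies of the Awake Players}\label{app:awake}

Fix a game and a trajectory. Let $\I^+$ be the set of players who are ever awake. The others have constant $x_i$ and $\mu_i$. Suppose that $\I^+\ne\emptyset$, and let $\Gamma^+$ be the game induced on $\I^+$ by these constant strategies. Write $x^\star=x^\star(\Gamma^+)$. Let \emph{round $m$} be the period in which the clock of one fixed player of $\I^+$ runs from $m$ to $m+1$. For large $m$, this is well defined by Lemma~\ref{lem:clock}, and it lasts less than $\tau(m+1)$.

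By the same lemma, the differences $|\tau(s_i)-\tau(s_j)|$ are eventually bounded by a constant $C$. Since $\nu(s)\to0$, we get $s_i-s_j\to0$. In a late round $m$, all clocks therefore exceed $m-1$, and (\ref{eq:alpha}) gives
$$|s_i-s_j|\le C\alpha_{m-1}\le C\gamma_m/(m-1)<\gamma_m.$$
Consequently, every awake player leaves each step interval, or the gradient window, before any player enters the next one. On the step intervals, $\dot s_i=\alpha_m$, and so $d(x_i,\mu_i)/ds_i=V_m$. No strategy changes while a utility is being read. Hence the players of $\I^+$ execute the $m$th relaxed program in $\Gamma^+$ exactly.

For large $m$, the game $\Gamma^+$ has size at most $m$, and the entries of $\mu_i$ lie in $[-m,m]$. By Proposition~\ref{prop:program} and the choice of $\eta_m$, the program ends with $\norm{x_i-x_i^\star}\le2/m$ for all $i\in\I^+$. The regrets of these players are then $O(1/m)$, hence below $m^{-1/2}$. So $Q_m=0$ for each of them and, by uniqueness of solutions, nobody moves during the gradient window.

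In round $m+1$, the small moves displace $x_i$ by at most $1/(m+1)$. The last move follows a line segment to a point within $2/(m+1)$ of $x_i^\star$. Therefore
\begin{equation}\label{eq:rate}
\norm{x_i(t)-x_i^\star}\le3/m\quad\text{throughout round }m+1.
\end{equation}
If all $\epsilon_i(0)>0$, then $\Gamma^+=\Gamma$, which proves part D.

\subsection{Convergence of the Full State}

By (\ref{eq:rate}), $x(t)$ converges to a profile $x^\infty$ with $r_i(x^\infty)=0$ for $i\in\I^+$. This also holds, trivially, if $\I^+=\emptyset$. For $i\notin\I^+$ we have $\epsilon_i\le0$ at all times, and so
\begin{equation}\label{eq:asleep}
\dot\epsilon_i\ge H(\varrho_i^4).
\end{equation}
If $r_i(x^\infty)>0$, then the right-hand side has a positive limit, and player $i$ wakes up. This is a contradiction, so $x^\infty$ is a NE.

The state $\epsilon_i$ tends to zero for $i\in\I^+$. For the other players, it is nondecreasing and bounded.

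If $\I^+=\emptyset$, then $x$ is a constant NE, and every $\theta_i$ is constant. Otherwise, by (\ref{eq:rate}), every player of $\I$ has regret at most $m^{-1/2}$ throughout each late round $m$. By (\ref{eq:psi}), $\theta_i$ grows by at most $k_i2^{-m}$ in that round, and so it converges.

Finally, let $i\in\I^+$, and let $R_i$ be as in the proof of Lemma~\ref{lem:bounded}. From a late round $m$ on, the buffer relaxes only toward numbers in $[-1/m,1/m]$. Since $\eta_m\le1/m$, we have $|w|\le(1+R_i)/m$ at all times after the first step of that round. Step 1 of the program then brings every register below $(1+2R_i)/m$ in magnitude, and later steps preserve this bound. Thus $\mu_i\to0$, and part A is proved.

\subsection{Rest Points}

We have $\dot\theta_i=0$ if and only if $r(x_i,p_i)=0$. In that case, (\ref{eq:ruleb}) gives $\dot\epsilon_i<0$ for $\epsilon_i>0$ and $\dot\epsilon_i>0$ for $\epsilon_i<0$, while at $\epsilon_i=0$ the whole right-hand side of (\ref{eq:rule}) vanishes. This proves part B.

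\subsection{No Regret}

Drop the index $i$. Let $\norm{p(t)}\le B$ and $\xi\in\Delta(k)$, and fix $\delta>0$. The estimates below are uniform in $\xi$, and their constants may depend on $\delta$. Since $r\le2B$, and $r\ge\delta$ implies $\varrho\ge\psi(\delta)$, there is $C_\delta$ such that
\begin{equation}\label{eq:crude}
(\xi-x)\tr p\le r(x,p)\le\delta+C_\delta\min\{\varrho,H(\varrho^4)\}.
\end{equation}
If the player is never awake, then $H(\varrho^4)$ is integrable by (\ref{eq:asleep}), and the regret on $[0,T]$ is at most $\delta T+O(1)$.

Otherwise, we may assume that the player is awake at $t=0$. Let $T'$ be the supremum of the times in $[0,T]$ at which the kick is nonzero, or $0$ if there are none. A kick at time $t$ requires $e^{\theta(t)}<\varrho^4s\le k^4(s(0)+t)$. Hence $\theta(T')\le O(\log T)$, and by (\ref{eq:crude}) the regret on $[0,T']$ is at most $\delta T+O(\log T)$.

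On $[T',T]$ we have $\dot s=\nu(s)$, so each $J_l$ is visited during at most one interval of time. Let $x^+=\Pi_\Delta[x+p/l]$. The projection satisfies $(\xi-x^+)\tr(x+p/l-x^+)\le0$ and $\norm{x^+-x}\le B/l$. These imply
$$(\xi-x)\tr p\le l\,(\xi-x)\tr(x^+-x)+B^2/l.$$
Now use that $\norm{\Pi_l-\Pi_\Delta}\le l^{-2}$, and that $r\le2l^{-1/2}$ wherever $\omega_l<1$. This gives
$$(\xi-x)\tr p\le l\,(\xi-x)\tr Q_l+\delta_l,\qquad\delta_l=(B^2+2)/l+2l^{-1/2}.$$
While $s\in J_l$ we have $\dot x=\alpha_lQ_l$, and so $\frac{d}{dt}\frac12\norm{\xi-x}^2=-\alpha_l(\xi-x)\tr Q_l$. A visit to $J_l$ of duration $T_l'\le T_l$ therefore contributes regret at most $l/\alpha_l+\delta_lT_l'$.

Let $m$ be the largest integer with $\tau(m)\le\tau(s(0))+T$. By (\ref{eq:clock}), $s<m+1$ on $[0,T]$. Outside the intervals $J_l$, the clock speed on $[T',T]$ is thus at least $\alpha_{m+1}$. The regret on $[T',T]$ is at most
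$$\frac{2B(m+1)}{\alpha_{m+1}}+\frac{m^2}{\alpha_{m+1}}+\sum_{l\le m}\delta_lT_l'.$$
By (\ref{eq:long}), $\tau(s(0))+T\ge T_{m-1}\ge(m-1)^3/\alpha_{m+1}$. Since $m\to\infty$ with $T$, the first two terms are $o(T)$. The sum is at most $\delta T+O(1)$, because $\delta_l\to0$, $T_l'\le T_l$, and $\sum_lT_l'\le T$. The total regret is at most $2\delta T+o(T)$, and $\delta$ was arbitrary. This proves part C. \qed

\end{document}
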